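\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Sb}{\overline{\Sigma}}

\begin{document}
\title{Artin--Mazur formal groups and the moduli\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic $p>0$, and fix $i$ with $1\le i\le g$. The Artin--Mazur formal group $\Phi^i_A$ has Cartier module $H^i(A,W\OO_A)$, see \cite{AM}. For $i=2$ it is the formal Brauer group. Put
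$$
h_i(A)=\inf\{n\ge1 : F\ne0 \text{ on } H^i(A,W_n\OO_A)\}.
$$
For $i=g$ this is the height of the one-dimensional group $\Phi^g_A$. We call it the height for every $i$, with the warning that for $i<g$ it measures the order of vanishing of multiplication by $p$, not its degree.

Van der Geer and Katsura \cite{GK1} treated the case $g=i=2$. They showed that the schemes defined by $h_2\ge2$ and $h_2\ge3$ have classes $(p-1)\lambda_1$ and $(p-1)(p^2-1)\lambda_1^2$, and that the second has multiplicity $2$. In this paper we find the components, the multiplicities and the classes of the height loci for all $g$, all $i$, all heights and all $p$.

The closest earlier results are the following. For K3 surfaces the height strata are studied in \cite{GK2,Og,EG2}, from which we take the idea of reading the height from the two filtrations on de Rham cohomology. The values of $h_g$ are found in \cite[Lemma 6.2]{GK3}. In degree $2$, Grammatica, Skorobogatov and Yang \cite{GSY} relate the Brauer group of an individual abelian variety to its Ekedahl--Oort type. Closed formulas for the classes of the $p$-rank and $a$-number loci are in \cite{G}, and \cite{EG1,WZ} give algorithms for the class of any Ekedahl--Oort stratum. A different generalization of \cite{GK1}, to the supersingular locus, is the subject of \cite{GH}. The main new point here is to decide which strata make up the height loci, and with which multiplicities.

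To state the results, let $M$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with a full level structure of level $\ge3$ prime to $p$. Let $\tilde M$ be a smooth projective toroidal compactification, $\EE$ its Hodge bundle, and $\lambda_j=c_j(\EE)$. For $h\ge2$ let $M_i^{(h)}\subset M$ be the scheme-theoretic zero locus of Frobenius on $H^i(A,W_{h-1}\OO_A)$ (see Section 3), and let $M_i^{(\infty)}$ be the intersection of these schemes. We write $[M_i^{(h)}]$ for the sum of the closures in $\tilde M$ of the irreducible components, each counted with its multiplicity. Throughout,
$$
r=i-1,\qquad a=g-r,\qquad \rho=(a,a-1,\dots,1).
$$
For a partition $\kappa$ with at most $a$ parts, $\Sigma(\kappa)$ is the Ekedahl--Oort stratum with Young diagram $\rho+\kappa$, and $\Sb(\kappa)$ is its closure. It is empty exactly when $\kappa_1>r$. We put $\Sigma(\infty)=\emptyset$.

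\medskip\noindent{\bf Theorem A.} {\sl We have $[M_i^{(2)}]=[\Sb(0)]$ as cycles. If $i=g$, then $[M_g^{(h)}]=2[\Sb(1)]$ for $3\le h\le\infty$. If $i<g$, then
\begin{align*}
[M_i^{(3)}]&=[\Sb(1)],\\
[M_i^{(4)}]&=[\Sb(2)]+a\,[\Sb(1^a)],\\
[M_i^{(h)}]&=[\Sb(h-2)]+a\,[\Sb(1^a)]+[\Sb(2,1)]\qquad(5\le h\le\infty),
\end{align*}
where the last term is omitted if $a=2$.}

\medskip
Thus the multiplicity $2$ of \cite{GK1} becomes $\max(2,g-i+1)$. For $i<g$ the finite values of $h_i$ are exactly $1,\dots,i+1$. For $g\ge3$ the locus where Frobenius vanishes on the Cartier module of the formal Brauer group is a curve, and it has multiplicity $g-1$.

Put $q(z)=\sum_j p^j\lambda_jz^j\big/\sum_j\lambda_jz^j$. Let $Q_\mu$ be the coefficient of $z_1^{\mu_1}\cdots z_a^{\mu_a}$ in
$$
\prod_{j=1}^a q(z_j)\prod_{l<j}\frac{1-z_j/z_l}{1+z_j/z_l},
$$
expanded in powers of the $z_j/z_l$ with $l<j$. Let $s_\kappa$ be the Schur polynomials in $x_1,\dots,x_a$, and define integers $d_\kappa$ by
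\begin{equation}\label{dk}
\sum_{|\kappa|=a}d_\kappa s_\kappa=(p+1)\sum_{j=1}^a x_j\prod_{l\ne j}\frac{(px_j+x_l)(x_j+px_l)}{x_j-x_l}.
\end{equation}

\noindent{\bf Theorem B.} {\sl The class of $M_i^{(h)}$ in the integral Chow ring $CH^*(\tilde M)$ is obtained by inserting in Theorem A
\begin{align*}
[\Sb(n)]&=\prod_{j=1}^n(p^j-1)\cdot\sum_{j=0}^n\lambda_{n-j}Q_{\rho+(j)},\qquad\quad
[\Sb(1^a)]=\sum_{|\kappa|=a}d_\kappa Q_{\rho+\kappa},\\
[\Sb(2,1)]&=(p+1)^2\bigl(p(p^2+1)Q_{\rho+(3)}+(p^2+1)^2Q_{\rho+(2,1)}\\
&\hspace{3.5cm}+2p(p^2-p+1)Q_{\rho+(1,1,1)}\bigr)\qquad(a\ge3).
\end{align*}
In particular $[M_g^{(2)}]=(p-1)\lambda_1$ and $[M_g^{(\infty)}]=2(p-1)(p^2-1)\lambda_2$.}

\medskip
Since $\lambda_1^2=2\lambda_2$ with rational coefficients, the case $g=i=2$ gives both theorems of \cite{GK1}.

For $i=g$ and $i=2$ we also prove the equalities of schemes $M_g^{(3)}=M_g^{(\infty)}$ and $M_2^{(4)}=M_2^{(\infty)}$. For $2<i<g$, Theorem A shows that $M_i^{(i+2)}$ and $M_i^{(\infty)}$ have the same cycle. We do not determine their embedded components, and we do not know whether these two schemes are equal.

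\section{Preliminaries}

A {\sl zip} over a $k$-scheme (a symplectic $F$-zip, cf.\ \cite{MW}) consists of a symplectic vector bundle $H$ of rank $2g$, two Lagrangian subbundles $C,D$, and an isomorphism $\alpha:(H/C)^{(p)}\to D$. We often regard $\alpha$ as a $p$-linear map. An isomorphism $\beta:C^{(p)}\to H/D$ is defined by $\langle\alpha x,\beta y\rangle=\langle x,y\rangle^p$. The {\sl Hasse--Witt map} $\tau$ is the $p$-linear endomorphism of $H/C$ induced by $\alpha$. At a point, its corank $\dim(C\cap D)$ is the $a$-number and its stable rank is the $p$-rank.

Zips form a smooth stack $\ZZ=[X/{\rm Sp}_{2g}]$, where $X$ is a ${\rm GL}_g$-torsor over a product of two Lagrangian Grassmannians. The bundle $H^1_{dR}$ with its Hodge and conjugate filtrations gives a morphism $\zeta:M\to\ZZ$. Here $C=\EE$, the map $\alpha$ is Frobenius, and $\beta$ is the inverse Cartier operator.

We use the following facts from \cite{Oo,EG1,PWZ}.
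\begin{itemize}
\item The morphism $\zeta$ is surjective. The points of $\ZZ$ are indexed by the strict partitions $\mu$ with $\mu_1\le g$.
\item The corresponding locally closed stratum $\Sigma_\mu$ has codimension $|\mu|$. Its $p$-rank is $g-\mu_1$, and its $a$-number is the number of parts of $\mu$.
\item If the diagram $\nu$ contains $\mu$, then $\Sigma_\nu\subset\Sb_\mu$.
\end{itemize}
We use the same symbols for the inverse images of the strata. Note that $\Sigma(\kappa)=\Sigma_{\rho+\kappa}$ has $a$-number $a$ and $p$-rank $r-\kappa_1$.

Let $R$ be a $k$-algebra and $E=R^g$, with the standard bilinear form $x\cdot y$. We write $x'$ for the vector obtained by raising the coordinates of $x$ to the $p$-th power. For a submodule $N$ we write $N'$ for the span of the $x'$ with $x\in N$.

Let $H=e(E)\oplus f(E)$ be the sum of two Lagrangian copies of $E$, with standard bases $e_j,f_j$ and $\langle e(x),f(y)\rangle=x\cdot y$. A symmetric $g\times g$ matrix $T$ defines a $p$-linear map $\phi:H\to H$ by
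$$
\phi\, e(x)=e(Tx')+f(x'),\qquad \phi f(x)=-e(x').
$$
This gives a zip $H_T$, with $C=f(E)$, $D=\{e(Tx)+f(x)\}$, and $\alpha,\beta$ induced by $\phi$. Its Hasse--Witt map is $\tau x=Tx'$. Let $\Sym$ be the affine space of symmetric matrices.

\begin{lm}\label{chart}
Every zip is \'etale locally of the form $H_T$. The morphisms $\Sym\to\ZZ$ and $M\to\ZZ$ are smooth and surjective.
\end{lm}
\begin{proof}
Locally choose a Lagrangian complementary to both $C$ and $D$, and lift $\beta$ to a map into it. The pairing $-\langle\beta x,y\rangle$ on $C^{(p)}\times C$ is perfect. By the Lang--Steinberg theorem the map $B\mapsto{}^tB'B$ of ${\rm GL}_g$ is \'etale and surjective. So \'etale locally $C$ has a basis $f_j$ in which this pairing has the identity matrix. Put $e_j=-\beta f_j$. Then $\langle e_l,f_j\rangle=\langle e_l,\alpha e_j\rangle=\delta_{lj}$, whence $\alpha e_j=f_j+\sum_lT_{lj}e_l$. The matrix $T$ is symmetric because $D$ is Lagrangian.

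Since $\Sym$, $M$ and $\ZZ$ are smooth, it remains to show that every deformation of a zip over $k[\epsilon]$ comes from a tangent vector. Over $k[\epsilon]$ the module $(H/C)^{(p)}$ is canonically constant, and we can trivialize $H$ symplectically so that $\alpha$ is constant. The deformation is then a deformation of the Lagrangian $C$. On $M$ the Gauss--Manin connection provides such a trivialization, and all deformations of $C$ occur by the Kodaira--Spencer isomorphism. On $\Sym$ use the basis $e_j,\alpha e_j$, in which $C$ is the graph of $-T$.
\end{proof}

\section{Witt Vector Cohomology of Abelian Varieties}

Write $\bigwedge^iH_T=\bigoplus_w\Lambda_w$, where $\Lambda_w$ is spanned by the products with $w$ factors in $f(E)$ and $i-w$ factors in $e(E)$. Let $\phi_w$ be $\bigwedge^i\phi$ followed by the projection to $\Lambda_w$, and put
$$
v_n=\phi_0\,\phi_1^{\,n-1}:\Lambda_0\longrightarrow\Lambda_0 .
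$$
Let $(v_n)$ be the ideal generated by the matrix coefficients of this $p^n$-linear map, and let $I_h=(v_1)+\dots+(v_{h-1})$. These ideals are compatible with base change.

\begin{thm}\label{witt}
Let $A$ be a principally polarized abelian scheme over a noetherian $k$-algebra $R$, with zip $H_T$. Then $F$ is zero on $H^i(A,W_n\OO_A)$ if and only if $v_1=\dots=v_n=0$.
\end{thm}
\begin{proof}
Let $\HH=H^*(A,W_n\OO_A)$. It carries the ring endomorphism $F$ and the truncated Verschiebung $V$, with $V^n=0$, $FV=VF=p$ and $V(x)y=V(xFy)$.

We use the display of $A$ as constructed in \cite[\S3.4]{LZ}. The $W(R)$-module ${\bf D}={\bf H}^1(A,W\Omega^\bullet_{A/R})$ is finite projective, with ${\bf D}/VW(R)\,{\bf D}=H^1_{dR}(A/R)$. The inverse image ${\bf D}_1$ of $C$ is the first hypercohomology of the subcomplex having $VW\OO_A$ in degree $0$. The maps of complexes $(F,pF,p^2F,\dots)$ and $(V^{-1},F,pF,\dots)$ give maps $F:{\bf D}\to{\bf D}$ and $F_1:{\bf D}_1\to{\bf D}$, which induce $\alpha$ and $\beta$. Projection to degree $0$ gives a $W(R)$-linear map $\chi:{\bf D}\to\HH^1$ with
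\begin{equation}\label{chi}
F\chi=\chi F\ \text{ on }{\bf D},\qquad \chi=V\chi F_1\ \text{ on }{\bf D}_1 .
\end{equation}

In particular $\HH^1\to H^1(A,\OO_A)$ is onto. As $H^*(A,\OO_A)$ is the exterior algebra on $H^1$, the same holds in all degrees, and for all $n$. So the connecting maps of $0\to W_{n-1}\OO_A\to W_n\OO_A\to\OO_A\to0$ vanish, and we get bijections
\begin{equation}\label{gr}
V^j:H^*(A,\OO_A)\stackrel{\sim}{\longrightarrow}V^j\HH/V^{j+1}\HH\qquad(0\le j<n).
\end{equation}

Next we check that $x^2=0$ for $x\in\HH^1$, which needs an argument if $p=2$. Let $\delta={\rm add}^*-{\rm pr}_1^*-{\rm pr}_2^*$. Restriction to the two axes is injective on $H^1(A\times A,\OO)$. By (\ref{gr}) for $A$ and $A\times A$ it is injective on $H^1(A\times A,W_n\OO)$. Hence $\delta x=0$, and graded commutativity gives $\delta(x^2)=0$. But $\delta$ is injective on $H^2(A,\OO_A)=\bigwedge^2H^1(A,\OO_A)$, hence on $\HH^2$ by (\ref{gr}).

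Let $\NN\subset\HH$ be the additive group generated by the $V^j(wFx)$ with $j\ge1$, $w\in W_n(R)$ and $x\in\HH$. It is a graded ideal, stable under $F$ and $V$. It contains the elements $V(w)x=V(wFx)$ and $Vx\cdot Vy=V^2F(xy)$. So $\bar\HH=\HH/\NN$ is an $R$-algebra in which $V\bar\HH$ has square zero, and $\chi$ induces a homomorphism of $R$-algebras $\chi:\bigwedge H_T\to\bar\HH$. Since $V\chi(D)=0$ in $\bar\HH$, the relations (\ref{chi}) become
$$
F\chi(e_j)=\chi(\phi e_j),\qquad \chi(f_j)=V\chi(\phi f_j).
$$
Therefore $\chi$ kills $\Lambda_w$ for $w\ge2$. Moreover $F\chi=\chi(\phi_0+\phi_1)$ on $\Lambda_0$, and $\chi=V\chi(\phi_0+\phi_1)$ on $\Lambda_1$. By iteration,
\begin{equation}\label{exp}
F\chi(x)=\sum_{j=1}^nV^{j-1}\chi(v_jx)\qquad(x\in\Lambda_0).
\end{equation}

Suppose that $v_1=\dots=v_n=0$. The groups $V^j\chi(\Lambda_0)$ generate $\bar\HH^i$, so $F\HH^i\subset\NN^i$. This gives $\NN^i\subset V\NN^i$. Hence $\NN^i=0$ and $F\HH^i=0$.

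Conversely, if $F\HH^i=0$, then $\NN^i=0$ and (\ref{exp}) holds in $\HH^i$. Since $\chi$ identifies $\Lambda_0$ with $H^i(A,\OO_A)$, the bijections (\ref{gr}) show successively that $v_1,\dots,v_n$ vanish.
\end{proof}

By Lemma \ref{chart} and Theorem \ref{witt}, the condition that $F$ vanish on $H^i(A,W_{h-1}\OO_A)$, \'etale locally on the base, is represented by a closed subscheme of $M$. This is $M_i^{(h)}$. It follows also that $h_i$ is constant on each stratum.

The scheme $M\times_\ZZ\Sym$ is smooth and surjective over both factors, and on it $M_i^{(h)}$ and the zero scheme of $I_h$ in $\Sym$ have the same inverse image. We may therefore determine supports, multiplicities and equalities of schemes on $\Sym$.

\section{Local Equations}

For $\omega\in\bigwedge^rE$ and $y\in E$ put $[\omega\,|\,y]=e(\omega)\wedge f(y)\in\Lambda_1$. A bracket with submodules as entries stands for the span of the corresponding brackets. On $\Lambda_1$ we have $\phi_w(s)=L_w(s')$ for $w=0,1$, where $L_0,L_1$ are the linear maps
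\begin{align*}
L_0[x_1\wedge\dots\wedge x_r\,|\,y]&=-Tx_1\wedge\dots\wedge Tx_r\wedge y,\\
L_1[x_1\wedge\dots\wedge x_r\,|\,y]&=\sum_{j=1}^r[Tx_1\wedge\dots\wedge y\wedge\dots\wedge Tx_r\,|\,x_j].
\end{align*}
Here $\Lambda_0$ is identified with $\bigwedge^iE$, and in the $j$-th summand $y$ replaces $Tx_j$. If $Tx_j=0$, then only the $j$-th summand survives.

Let $S_n$ be the span of $\phi_1^n\Lambda_0$, for $n\ge1$. Then $S_{n+1}=L_1S_n'$, and $(v_{n+1})$ is generated by the coordinates of the elements of $L_0S_n'$.

The ideal $I_2=(v_1)$ is generated by the $i\times i$ minors of $T$. Consider the open part of its zero scheme where $T$ has rank $r$. There $P={\rm Im}\,T$ and $K={\rm Ker}\,T=P^\perp$ are subbundles of ranks $r$ and $a$. This scheme is open in a vector bundle over the Grassmannian of the $K$, so it is smooth, of codimension $|\rho|$ in $\Sym$. Computing $\bigwedge^iD$ in a basis of $E$ which extends a basis of $K$, we find
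$$
S_1=[\det P\,|\,K].
$$

Let $\psi:K'\times K\to\OO$ be the restriction of the standard form, and let $t_1$ be the determinant of $T:P'\to P$ in local bases. The maps $P'\to E/K\cong P$ and $K\to E/P'\cong(K')^\vee$ both have cokernel $E/(P'+K)$. So they have the same corank, and $(t_1)=(\det\psi)$. The coordinates of $\det P\wedge y$ generate the ideal $(y\cdot K)$. Hence
\begin{equation}\label{v2}
(v_2)=t_1\cdot(K'\cdot K).
\end{equation}

Let $U$ be the scheme where $T$ has rank $r$ and $\psi$ has corank $\le1$, and let $Y_1\subset U$ be defined by $t_1=0$. On $Y_1$ the two kernels of $\psi$ are line subbundles. We choose local generators:
$$
P'\cap K=\langle\ell\rangle,\qquad P\cap K'=\langle m\rangle,\qquad\text{so that}\quad P'+K=m^\perp .
$$
Let $J\subset\OO_{Y_1}$ be the ideal of the locus where the lines $\langle\ell'\rangle$ and $\langle m\rangle$ of $K'$ coincide. Inside $K'$, the line $\langle m\rangle$ is the kernel of the pairing with $K$, and $\langle\ell'\rangle$ is the kernel of the pairing with $K''$. Both pairings have constant rank, so
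$$
J=(\ell'\cdot K)=(m\cdot K'').
$$
We put $u=m\cdot\ell''\in J$.

We define closed subschemes $Y_n\subset Y_{n-1}$ inductively, starting from $P_1=P$. On $Y_n$ the map $T:P_n'\to P_n$ has determinant $t_n=0$ and corank one at every point. So its kernel is $\langle\ell\rangle$, and its image $P_{n+1}$ is a subbundle of corank one in $P_n$. Let $t_{n+1}$ be the determinant of $T:P_{n+1}'\to P_{n+1}$, and let $Y_{n+1}\subset Y_n$ be its zero scheme. The points of $Y_n$ are the points of $U$ of $p$-rank $\le r-n$. We have $t_{r+1}=1$ and $Y_{r+1}=\emptyset$.

The surjection $E\to P_1/P_2$ induced by $T$ has kernel $m^\perp$. Also $\tau$ takes a generator of $P_j/P_{j+1}$ to a generator of $P_{j+1}/P_{j+2}$ wherever these quotients are defined. So on $Y_n$, for $1\le j\le n$ and for suitable generators,
\begin{equation}\label{tau}
\text{the class of $\tau^jx$ in $P_j/P_{j+1}$ is }(m\cdot x')^{p^{j-1}} .
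\end{equation}
We write $J^{[p^j]}$ for the ideal generated by the $p^j$-th powers of the elements of $J$.

\begin{lm}\label{vn}
For $n\ge2$ we have on $Y_{n-1}$
\begin{align*}
S_n&=[\det P_n\wedge\tau^{n-2}K'\wedge\ell'\wedge\tau\ell'\wedge\dots\wedge\tau^{n-3}\ell'\,|\,\ell],\\
(v_{n+1})&=t_n\,u^{1+p+\dots+p^{n-3}}J^{[p^{n-2}]}J .
\end{align*}
For $n=2$ this means $S_2=[\det P_2\wedge K'\,|\,\ell]$ and $(v_3)=t_2J^2$.
\end{lm}
\begin{proof}
On $Y_{n-1}$ choose a local basis of $P_{n-1}'$ containing $\ell$. The map $T$ kills $\ell$ and takes the other basis vectors to a basis of $P_n$. So only one summand survives in $L_1S_{n-1}'$, and the first formula follows by induction from $S_1=[\det P\,|\,K]$. It gives
$$
L_0S_n'=t_n\det P_n\wedge\tau^{n-1}K'\wedge\tau^{n-2}\ell'\wedge\dots\wedge\tau\ell'\wedge\ell'.
$$
By (\ref{tau}) the factor $\tau^{n-1}K'$ contributes $J^{[p^{n-2}]}$, and $\tau^j\ell'$ contributes $u^{p^{j-1}}$ for $1\le j\le n-2$. What remains is $\det P\wedge\ell'$, whose coordinates generate $J$.
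\end{proof}

The next lemma controls all the $v_n$ at once, because an inclusion $S_n\subset S_j$ implies $S_{n+1}\subset S_{j+1}$.

\begin{lm}\label{stable}
{\rm(1)} If $a=1$, then $S_2\subset S_1$ on $Y_1$.

{\rm(2)} On the subscheme $J=0$ of $Y_1$ we have $S_3\subset S_1$.

{\rm(3)} On the subscheme $u=0$ of $Y_2$ we have $v_5=0$ and $S_5\subset S_2$.

\noindent In each case all the $v_n$ vanish on the scheme in question.
\end{lm}
\begin{proof}
(1) Here $K'=\langle m\rangle\subset P$, and $\ell\in K$.

(2) The module $S_2'$ is spanned by the $[\omega\,|\,\ell']$ with $\omega=x_1\wedge\dots\wedge x_r$, where $x_1,\dots,x_{r-1}\in P_2'$ and $x_r\in K''$. As $m\cdot K''=0$, all the $Tx_j$ lie in $P_2$, which has rank $r-1$. So $Tx_1\wedge\dots\wedge Tx_r=0$. Since $\ell'\in\langle m\rangle\subset P$, we can write $\ell'=Tx_{r+1}$. The $\Lambda_1$-component of $\bigwedge_{j=1}^{r+1}(e(Tx_j)+f(x_j))$ lies in $S_1$, and it equals
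$$
-L_1[\omega\,|\,\ell']+[Tx_1\wedge\dots\wedge Tx_r\,|\,x_{r+1}]=-L_1[\omega\,|\,\ell'].
$$

(3) The equation $u=0$ says that $\ell''\in P'+K$. By Lemma \ref{vn} we then have $S_3'\subset[\bigwedge^r(P'+K)\,|\,\ell']$. Write $P'+K=N\oplus K$, so that $T$ maps $N$ isomorphically onto $P_2$. As $N$ has rank $r-1$, a product of $r$ distinct basis vectors of $N\oplus K$ has a factor in $K$. If it has two, then $L_1$ kills the bracket. Hence $S_4\subset[\det P_2\wedge\ell'\,|\,K]$. Now $\ell\in P_2'$ and $T\ell''\in P_2$. So $L_0S_4'=0$, and
$$
S_5\subset[K'\wedge\det P_3\wedge T\ell''\,|\,\ell]\subset S_2 .
$$

The last assertion follows from these inclusions, (\ref{v2}) and Lemma \ref{vn}.
\end{proof}

\begin{cor}\label{ideals}
If $a=1$, then $I_h\OO_U=(t_1^2)$ for all $h\ge3$. If $a\ge2$, then $I_3\OO_U=(t_1)$, and $t_2J^2\subset I_h\OO_{Y_1}\subset J^2$ for all $h\ge4$.
\end{cor}
\begin{proof}
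The assertions on $I_3$ follow from (\ref{v2}). For $a=1$, Lemma \ref{stable} gives $S_n\subset S_1+t_1\Lambda_1$ on $U$. Since $\phi_0$ is $p$-linear, $(v_{n+1})\subset(v_2)+(t_1^p)=(t_1^2)$. For $a\ge2$ we have $S_n\subset S_1+S_2+J\Lambda_1$ on $Y_1$. There $(v_2)=0$ and $(v_3)=t_2J^2$, so $(v_{n+1})\subset t_2J^2+J^{[p]}\subset J^2$.
\end{proof}

\section{Tangent Spaces}

Let $Z_n\subset Y_n$ be the subscheme defined by $J$, and let $\Delta\subset Y_2$ be the subscheme defined by $u$.

\begin{lm}\label{smooth}
Let $1\le n\le r$.

{\rm(1)} $Y_n$ is smooth of codimension $n$ in $U$.

{\rm(2)} $Z_n$ is non-empty and smooth of codimension $a-1$ in $Y_n$.

{\rm(3)} The equation $u=0$ defines a smooth divisor, possibly empty, on $Y_n\setminus Z_n$.
\end{lm}
\begin{proof}
A tangent vector to $U$ is a deformation $T+\epsilon\Theta$, with $\Theta$ symmetric and $K\cdot\Theta K=0$. It defines a bilinear form $\theta(x,y)=x\cdot\Theta y$ on $K\times E/K$, and every such form occurs. All primed objects are constant over $k[\epsilon]$.

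If $\Theta$ is tangent to $Y_n$, then $(T+\epsilon\Theta)(\ell+\epsilon\dot\ell)=0$ for some $\dot\ell\in P_n'$. So $\Theta\ell\in P_{n+1}$. As $\Theta$ runs through the tangent space of $U$, the vector $\Theta\ell$ runs through $K^\perp=P$. We thus have $n$ independent linear conditions. Since $Y_n$ is locally given by $n$ equations, this proves (1). It also shows that the tangent space of $Y_n$ is exactly $\{\Theta:\Theta\ell\in P_{n+1}\}$.

Write $m=Tw$; then $w\notin K$. Along a tangent vector to $Y_n$ we have $\dot m\in K'$ and $\dot m\equiv\Theta w\bmod P$. Hence $\psi(\dot m,x)=\theta(x,w)$ for $x\in K$. The form $\psi$ identifies $K'/\langle m\rangle$ with the dual of $K/\langle\ell\rangle$. So the $\Theta$ with $\Theta\ell=0$, which are tangent to $Y_n$, already give every $\dot m\in K'/\langle m\rangle$.

As $\ell'$ does not move, the $a-1$ equations of $Z_n$ have independent differentials on $Y_n$. At a zero of $u$ we have $du=\dot m\cdot\ell''$. This is non-zero for some $\dot m$ unless $K'\cdot\ell''=0$, that is, unless the point lies in $Z_n$.

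Finally, take a symmetric matrix $T_0$ of size $r+1$ with diagram $(r+1)$. It has rank $r$ and $p$-rank $0$, so its form $\psi$ is zero. For $T=T_0\oplus0$ the form $\psi$ is $0\oplus{\rm id}_{a-1}$, with $\langle\ell\rangle={\rm Ker}\,T_0$ and $\langle m\rangle=\langle\ell'\rangle$. Thus $T\in Z_r$.
\end{proof}

These constructions depend only on the zip. Indeed $K=C\cap D$ and $\psi(x,y)=-\langle\beta x,y\rangle$, the bundle $P_n$ is spanned by the image of $\tau^n$, and $u=\psi^{(p)}(\ell'',m)$. (Forms such as $\psi$ are studied in general in \cite{Ch}.) So $U$, $Y_n$, $Z_n$ and $\Delta$ come from substacks of $\ZZ$, which we denote by the same letters. In particular they are unions of strata.

\begin{prop}\label{generic}
{\rm(1)} For $1\le n\le r$ the stratum $\Sigma(n)$ is open and dense in $Y_n$. If $a\ge2$, then $u$ has no zero on it.

{\rm(2)} For $r\ge1$ the stratum $\Sigma(1^a)$ is open and dense in $Z_1$, and it does not meet $Y_2$.

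{\rm(3)} For $r\ge2$ and $a\ge3$ the stratum $\Sigma(2,1)$ is open and dense in $\Delta$, and it meets neither $Z_2$ nor $Y_3$.
\end{prop}
\begin{proof}
If $\Sigma(\kappa)\subset U$, then it has codimension $|\kappa|$ in $U$, and it lies in $Y_n$ exactly when $\kappa_1\ge n$. We apply Lemma \ref{smooth}. The generic points of $Y_n$ have $\kappa_1=|\kappa|=n$, and for $a\ge2$ they are not zeros of $u$. The generic points of $Z_1$ lie outside $Z_2$, so they have $\kappa_1=1$ and $|\kappa|=a$.

In case (3), $\Delta$ is non-empty because it contains $Z_2$, and it has pure codimension $3$ in $U$. Both $Z_2$ and $\Delta\cap Y_3$ have codimension at least $4$. So the generic points of $\Delta$ lie outside them, and have $\kappa_1=2$ and $|\kappa|=3$.

In each case these conditions determine $\kappa$.
\end{proof}

\section{Components and Multiplicities}

\begin{prop}\label{heights}
The height of a principally polarized abelian variety $A$ is given by the following table.
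\begin{center}
\begin{tabular}{|l|c|}\hline
type of $A$ & $h_i(A)$\\ \hline
$a$-number $<a$ & $1$\\
$A\in\Sigma(\kappa)$, where $\kappa$ contains neither $(1^a)$ nor $(2,1)$ & $\kappa_1+2$\\
$A\in\Sigma(\kappa)$, where $\kappa$ contains $(1^a)$ or $(2,1)$ & $\infty$\\
$a$-number $>a$ & $\infty$\\ \hline
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
The first row holds because $v_1=\bigwedge^i\tau$. By Lemma \ref{stable} and Proposition \ref{generic} the height is infinite on $\Sigma(1^a)$, and on $\Sigma(2,1)$ if $a\ge3$. It is then infinite on their closures. This gives the third row, since $(2,1)\supset(1^a)$ when $a=2$. It also gives the fourth, since a strict partition with more than $a$ parts contains $\rho+(1^a)$.

In the second row, $\kappa=(0)$ gives height $2$ by (\ref{v2}). Otherwise $a\ge2$, and $\kappa$ is $(n)$ or $(1^j)$ with $j<a$. On $\Sigma(n)$ we have $t_1=\dots=t_n=0$, while $t_{n+1}$ and $u\in J$ are non-zero. By Lemma \ref{vn} the height is $n+2$. On $\Sigma(1^j)$ the $p$-rank is $r-1$, so $\tau$ has corank one on $P$ and the stratum lies in $Y_1\setminus Y_2$. It is not in $Z_1$, which has smaller dimension. Hence $v_3\ne0$ there.
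\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{heights}, the support of $M_i^{(h)}$ is the union of the closures of $\Sigma(h-2)$, of $\Sigma(1^a)$ and, if $a\ge3$, of $\Sigma(2,1)$. For $h=2$ this is $\Sb(0)$, and the multiplicity is $1$ because $U$ is smooth. For $a=1$ and $h\ge3$ it is $\Sb(1)$, and the multiplicity is $2$ by Corollary \ref{ideals} and Lemma \ref{smooth}.

Let $a\ge2$ and $h\ge3$, and discard the empty strata. We first decide which of the others give components. The closure of a stratum is a union of strata.
\begin{itemize}
\item $\Sigma(h-2)$ has finite height, so it is not in the closure of the other two.
\item $\Sigma(1^a)$ has $p$-rank $r-1$. It is not in $\Sb(2,1)$, and it lies in $\Sb(h-2)$ exactly when $h=3$.
\item $\Sigma(2,1)$ has $p$-rank $r-2$, so it lies in $\Sb(h-2)$ exactly when $h\le4$. For $a\ge3$ it is not in $\Sb(1^a)$, by dimension.
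\end{itemize}
Thus the components are the stated ones.

Near $\Sigma(h-2)$ the function $u$ is a unit, and so $J=(1)$. By Lemma \ref{vn} and induction, $I_h$ defines there the smooth scheme $Y_{h-2}$. The multiplicity is $1$.

Near $\Sigma(1^a)$ the function $t_2$ is a unit. By Corollary \ref{ideals}, for every $h\ge4$ the ideal $I_h$ defines there the subscheme of $Y_1$ with ideal $J^2$. This is the first infinitesimal neighbourhood of a smooth subvariety of codimension $a-1$ in a smooth variety. Its multiplicity is $1+(a-1)=a$.

Near $\Sigma(2,1)$, for $a\ge3$, we have $J=(1)$ and $t_3$ is a unit. By Lemma \ref{vn} the ideal $I_5$ defines there the smooth scheme $\Delta$. All the $v_n$ vanish on $\Delta$, so the multiplicity is $1$ for every $h\ge5$.
\end{proof}

In \cite{GK1} the scheme of infinite height is defined to be $M^{(3)}_2$. The first part of the next proposition shows that this agrees with our definition.

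\begin{prop}
We have $M_g^{(3)}=M_g^{(\infty)}$ and $M_2^{(4)}=M_2^{(\infty)}$ as schemes.
\end{prop}
\begin{proof}
For $i=g$ the ideal $I_3$ has two generators, and its zero set has codimension $2$ (it is empty for $g=1$). So it has no embedded primes. By Corollary \ref{ideals} it contains every $v_n$ at its generic points, hence everywhere.

Now let $i=2$ and $g\ge3$. Via $T=(x_jx_l)$, the ring $k[\Sym]/I_2$ is the even part of $k[x_1,\dots,x_g]$. It is a direct summand, so we may compare ideals in the polynomial ring. Here
$$
L_1[w\,|\,y]=[y\,|\,w],\qquad L_0[w\,|\,y]=-(x\cdot w)\,x\wedge y .
$$
The module $S_1$ is spanned by the $[x\,|\,y]$ with $f(y)=x_jf_l-x_lf_j$. Put $d=p^n$, and write $x^{(d)}$ for the vector of $d$-th powers.

For even $n$ we get $(v_{n+1})=J_n^2$, where $J_n$ is generated by the $x_jx_l^d-x_lx_j^d$. Since $p^2-1$ divides $d-1$, we have $J_n\subset J_2$. So $(v_{n+1})\subset(v_3)$.

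For odd $n$ the ideal $(v_{n+1})$ is generated by the coordinates of the $(x\cdot x^{(d)})\,x\wedge y^{(d)}$. It lies in the ideal generated by the $(x\cdot x^{(d)})x_j^d$. Let $n\ge3$. Modulo $J_{n-1}^{[p]}\subset(v_3)$ we have $x_j^px_l^d\equiv x_l^px_j^d$, and therefore
$$
(x\cdot x^{(d)})\,x_j^d\equiv(x\cdot x')\,x_j^{2d-p}.
$$
As $g\ge3$, the coordinates of the $x\wedge y'$ include, up to sign, $x_lx_j^p$ and $x_j^{p+1}+x_l^{p+1}$ for all $l\ne j$. So $(v_2)$ contains $(x\cdot x')x_j^{2p+1}$. Since $2d-p\ge2p+1$, we conclude that $(v_{n+1})\subset(v_2)+(v_3)$.
\end{proof}

\section{Degenerate Abelian Varieties}

We need two known facts about the boundary. First, it is a finite union of locally closed subvarieties, each smooth over a moduli space of abelian varieties of smaller dimension, via the abelian part of the semi-abelian fibre \cite[Ch.\ IV]{FC}. Secondly, logarithmic de Rham cohomology extends $\zeta$ to a morphism $\tilde\zeta:\tilde M\to\ZZ$ with $C=\EE$, and the diagram of a boundary point is that of its abelian part \cite[\S5]{EG1}.

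The Chow groups of $\ZZ$ are the equivariant Chow groups of $X$, see \cite{EdG}.

\begin{lm}\label{boundary}
The class $\tilde\zeta^*[\Sb_\mu]$ is the class of the closure in $\tilde M$ of the reduced stratum $\zeta^{-1}(\Sigma_\mu)$.
\end{lm}
\begin{proof}
By the two facts, the intersection of $\tilde\zeta^{-1}(\Sb_\mu)$ with the boundary has codimension $>|\mu|$ in $\tilde M$. The refined pull-back of $[\Sb_\mu]$ is a cycle of codimension $|\mu|$ supported on $\tilde\zeta^{-1}(\Sb_\mu)$. It is therefore determined by its restriction to $M$, where $\zeta$ is smooth.
\end{proof}

\section{The Classes of the Height Loci}

By Lemma \ref{boundary} we may compute on $\ZZ$. Let $N$ and $N_*$ be vector bundles of the same rank, and let $\LL\subset N$ be the tautological line on ${\bf P}(N)$. By the definition of Segre classes \cite[\S3.1]{Fu},
\begin{equation}\label{push}
c_1(\LL^\vee)^j\,c_{\rm top}(N_*\otimes\LL^\vee)\quad\text{pushes down to}\quad c_{j+1}(N_*-N).
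\end{equation}

Let $\gamma:\TT\to\ZZ$ parametrize the subbundles $K\subset C$ of rank $a$ which are contained in $D$. Its pull-back to $\Sym$ is $\{(K,T):TK=0\}$, a vector bundle over a Grassmannian. So $\TT$ is smooth, and a dense open part of it maps isomorphically to the locus of $a$-number $a$. Let $x_1,\dots,x_a$ be the Chern roots of $K^\vee$.

The following is a form of a Gysin formula of Pragacz \cite{Pr}. The proof follows the method of Kazarian \cite{Ka}.

\begin{lm}\label{gysin}
We have $\gamma_*s_\kappa(x_1,\dots,x_a)=Q_{\rho+\kappa}$.
\end{lm}
\begin{proof}
Let $\mathcal F_j$ parametrize the flags $K_1\subset\dots\subset K_j$ of ranks $1,\dots,j$ contained in $C$ and $D$. Over $\Sym$ it is a vector bundle over a flag variety. Inside ${\bf P}(C/K_{j-1})\to\mathcal F_{j-1}$ it is the zero scheme of $\LL\to K_{j-1}^\perp/D$, and it has the expected codimension $g-j+1$.

Put $x_j=-c_1(K_j/K_{j-1})$. Since $H/D\cong C^{(p)}$, formula (\ref{push}) shows that $x_j^{b-1}$ pushes down on $\mathcal F_{j-1}$ to the coefficient of $z_j^b$ in
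$$
q(z_j)\prod_{l<j}\frac{1-x_lz_j}{1+x_lz_j}.
$$
We apply this for $j=a,\dots,1$, and find that $\prod_jx_j^{\kappa_j+a-j}$ pushes down to $Q_{\rho+\kappa}$ on $\ZZ$. Under the flag bundle $\mathcal F_a\to\TT$ the same monomial pushes down to $s_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We twice use the following consequence of \cite[\S14.1]{Fu}. Let $G$ be a smooth stack, projective over $\ZZ$. Let $\Gamma\subset G$ be the zero scheme of a section of a vector bundle of rank $\dim G-\dim\Sigma_\mu$. If $\Gamma$ maps into $\Sb_\mu$, and its part over $\Sigma_\mu$ maps isomorphically to $\Sigma_\mu$, then the top Chern class of the bundle pushes down to $[\Sb_\mu]$.

\smallskip
{\sl The class of $\Sb(n)$.} On $\TT$ the subbundle $P=(C/K)^\vee$ of $H/C$ contains the image of $\tau$. For $n\le r$ let $G$ be the bundle of flags $P=P_1\supset\dots\supset P_{n+1}$ with quotients of rank one. Let $\Gamma$ be given by $\tau P_j\subset P_{j+1}$ for $j\le n$. This is the vanishing of $\tau$ in a quotient of ${\rm Hom}(P^{(p)},P)$ with graded pieces ${\rm Hom}(P_j^{(p)},P_j/P_{j+1})$. The rank of this quotient exceeds the fibre dimension of $G\to\TT$ by $n$.

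A point of $\Gamma$ has $a$-number $\ge a$ and $p$-rank $\le r-n$, so its diagram contains $\rho+(n)$. Over $U$ the conditions successively force $t_j=0$ and $P_{j+1}=TP_j'$. So there $\Gamma\cong Y_n$, and the principle applies by Proposition \ref{generic}.

Put $N_j=P_j^\vee$, so that $N_{j+1}=N_j/\LL$ on ${\bf P}(N_j)$. By (\ref{push}), the class $c_{b-1}(N_{j+1})\,c_{\rm top}(N_j^{(p)}\otimes\LL^\vee)$ pushes down to
$$
\sum_{l\ge1}c_{b-l}(N_j)\,c_l(N_j^{(p)}-N_j)=(p^b-1)\,c_b(N_j).
$$
After $n$ steps we obtain $\prod_{j=1}^n(p^j-1)\,c_n(C/K)$ on $\TT$. Now $c_n(C/K)=\sum_j\lambda_{n-j}s_{(j)}$, and Lemma \ref{gysin} gives the formula. For $n>r$ both sides vanish, since $c_n(C/K)=0$.

\smallskip
{\sl The class of $\Sb(1^a)$.} The form $\psi=-\langle\beta\,\cdot\,,\cdot\,\rangle$ on $K^{(p)}\times K$ is defined on all of $\TT$. Over $\Sym$, if the columns of a matrix $B$ are a basis of $K$, then $\psi$ has matrix ${}^tB'B$. The differential $\dot B\mapsto{}^tB'\dot B$ is surjective. So the map from the frame bundle of $K$ to the space of $a\times a$ matrices is smooth.

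In $G={\bf P}(K)$ let $\Gamma$ be given by $\psi(\LL^{(p)},K)=\psi(K^{(p)},\LL)=0$. This is the vanishing of $\psi$ in a quotient of $(K^{(p)}\otimes K)^\vee$ of rank $2a-1$. With $x_1=c_1(\LL^\vee)$, its top Chern class is
$$
(p+1)x_1\prod_{l\ge2}(px_1+x_l)(x_1+px_l).
$$
This class pushes down on $\TT$ to the polynomial (\ref{dk}).

On a fixed vector space, the pairs $(\LL,\psi)$ satisfying our conditions form a vector bundle over ${\bf P}^{a-1}$, and the general such $\psi$ has corank one. By the smoothness just proved, corank one is dense in $\Gamma$. Over $\Sym$ the equations of $\Gamma$ involve only $\LL$ and $K$, so the condition that $T$ have rank $r$ is dense too. Hence the part of $\Gamma$ over $U$ is dense. There the equations say that $t_1=0$, $\LL=\langle\ell\rangle$ and $J=0$, so this part is isomorphic to $Z_1$. The principle applies by Proposition \ref{generic}, and Lemma \ref{gysin} gives the formula. For $r=0$ the scheme $\Gamma$ is empty and both sides vanish.

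\smallskip
{\sl The class of $\Sb(2,1)$ for $a\ge3$.} We may remove from $\ZZ$ all strata of codimension $>|\rho|+3$. This removes the strata of $a$-number $>a$. It also removes the locus in $\TT$ where $\psi$ has corank $\ge2$, which has codimension $4$ by the same smoothness. So we can compute on $U$, where we need the class of the generically reduced scheme $\Delta$.

Let $\iota:Y_1\to U$ be the inclusion, and put $\xi=-c_1\langle\ell\rangle$ and $\eta=-c_1\langle m\rangle$. Put
$$
b_j=c_j\bigl((K^{(p)})^\vee-K\bigr)=(p+1)\sum_{l=0}^{j-1}p^l\,s_{(j-l,1^l)} .
$$
The scheme $Y_1$ is the zero scheme of $\LL\to(K^{(p)})^\vee$ in ${\bf P}(K)$, so $\iota_*\xi^j=b_{j+1}$ by (\ref{push}). On $Y_1$ the map $K\to(K^{(p)})^\vee$ has kernel $\langle\ell\rangle$ and cokernel $\langle m\rangle^\vee$, so $\xi+\eta=b_1$. The equation $t_1$ of $Y_1$ shows that $b_1=(1-p)c_1(P)$.

From $P_2\cong P^{(p)}/\langle\ell\rangle$ we see that the divisor $Y_2\subset Y_1$ has class
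$$
(1-p)c_1(P_2)=pb_1-(p-1)\xi .
$$
The function $u$ is a section of a line bundle of class $p^2\xi+\eta=b_1+(p^2-1)\xi$. We multiply these two classes, apply $\iota_*$, and use Pieri's rule:
\begin{align*}
[\Delta]&=pb_1^3+(p^3-2p+1)b_1b_2-(p-1)(p^2-1)b_3\\
&=(p+1)^2\bigl(p(p^2+1)s_{(3)}+(p^2+1)^2s_{(2,1)}+2p(p^2-p+1)s_{(1,1,1)}\bigr).
\end{align*}
Lemma \ref{gysin} gives the third formula.

Finally, for $a=1$ we have $Q_{(1)}=(p-1)\lambda_1$ and $\lambda_1Q_{(1)}+Q_{(2)}=(p^2-1)\lambda_2$. With Theorem A this gives the last assertion.
\end{proof}

For the formal Brauer group of abelian threefolds, the rational relations $\lambda_1^2=2\lambda_2$ and $\lambda_2^2=2\lambda_1\lambda_3$ of \cite{G} turn the two theorems into the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
locus & diagram & multiplicity & class in $CH^*_{\bf Q}(\tilde M)$\\ \hline
$M_2^{(2)}$ & $(2,1)$ & $1$ & $(p-1)(p^2+1)\lambda_1\lambda_2-2(p^3-1)\lambda_3$\\
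$M_2^{(3)}$ & $(3,1)$ & $1$ & $(p-1)^2(p^3+1)\lambda_1\lambda_3$\\
$M_2^{(\infty)}$ & $(3,2)$ & $2$ & $2(p-1)^2(p^6-1)\lambda_2\lambda_3$\\ \hline
\end{tabular}
\end{center}

\end{document}
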